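\documentclass[12pt]{amsart}
\usepackage{amssymb,amscd}

\newcommand\Ql{\bar{\mathbf Q}_l}
\newcommand\Bk{\mathbf k}
\newcommand\Bm{\mathbf m}
\newcommand\Bv{\mathbf v}
\newcommand\BZ{\mathbf Z}
\newcommand\BH{\mathbf H}
\newcommand\la{\lambda}
\newcommand\Bla{{\boldsymbol\lambda}}
\newcommand\Bmu{{\boldsymbol\mu}}
\newcommand\CB{\mathcal B}
\newcommand\CG{\mathcal G}
\newcommand\CL{\mathcal L}
\newcommand\CM{\mathcal M}
\newcommand\CO{\mathcal O}
\newcommand\CP{\mathcal P}
\newcommand\CQ{\mathcal Q}
\newcommand\CX{\mathcal X}
\newcommand\CY{\mathcal Y}
\newcommand\Fu{\mathfrak u}
\newcommand\Ft{\mathfrak t}
\newcommand\Fs{\mathfrak s}
\newcommand\Git{G^{\iota\theta}}
\newcommand\Wm{\mathcal W^{\natural}_{\Bm}}
\newcommand\wt{\widetilde}
\newcommand\wh{\widehat}
\newcommand\ol{\overline}
\newcommand\iv{^{-1}}
\newcommand\uni{\mathrm{uni}}
\newcommand\IC{\mathbf{IC}}
\newcommand\Hom{\operatorname{Hom}}
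\newcommand\End{\operatorname{End}}
\newcommand\Ind{\operatorname{Ind}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand\para{\par\medskip\refstepcounter{thm}\textbf{\thethm.}\ }
\newcommand\rem{\par\medskip\noindent\refstepcounter{thm}\textbf{Remark \thethm.}\ }
\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{(\theenumi)}

\begin{document}

\title[Springer correspondence of higher level]
{Springer correspondence on exotic symmetric spaces of higher level\\
-- a short proof and a correction --}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $V$ be a symplectic space of dimension $2n$, and $\Git_{\uni}$ the variety of
unipotent self-adjoint operators on $V$. Shoji attached a simple perverse sheaf on
$\Git_{\uni}\times V^{r-1}$ to each irreducible representation of the complex
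reflection group $W_{n,r}=G(r,1,n)$. We obtain this correspondence, with its explicit
supports, from the Springer correspondences of type $A$ and of Kato, by one dimension
count and one remark on the lowest intersection cohomology group. The enhanced case is
covered by the same proof. The correspondence was originally expressed by two
decomposition formulas. We prove one of them as stated. We show that the other is false
for $r\ge3$ and $n\ge 2$, find exactly the parameters for which it holds, and prove a
corrected form of it for all parameters.
\end{abstract}

\maketitle

\begin{center}{\sc Introduction}\end{center}
\medskip

Let $V$ be a $2n$-dimensional symplectic space over an algebraically closed field $\Bk$
of characteristic $\ne2$, and put $H=Sp(V)$. We write $\Git$ for the variety of
invertible self-adjoint operators on $V$, which is a model of $GL(V)/H$. The $H$-orbits
$\CO_\Bla$ in Kato's exotic nilpotent cone $\Git_{\uni}\times V$ are indexed by double
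partitions of $n$, and so are the irreducible representations $V(\Bla)$ of the Weyl group
$W_{n,2}$ of $H$. By [K1], [K2] and [SS1], the exotic Springer resolution $\pi_1$ matches
the two:
\begin{equation*}\tag{1}
(\pi_1)_!\Ql[2n^2]\simeq\bigoplus_{\Bla}V(\Bla)\otimes\IC(\CO_\Bla).
\end{equation*}
Here $\IC(Y)$ is the perverse sheaf $\operatorname{IC}(\ol Y,\Ql)[\dim Y]$.

In [S1], Shoji passed to $\Git_{\uni}\times V^{r-1}$ and to the group
$W_{n,r}=S_n\ltimes(\BZ/r\BZ)^n$, for any $r\ge2$. Take a sequence
$\Bm=(m_1,\dots,m_r)$ of non-negative integers with sum $n$ and $m_r=0$, and put
$p_i=m_1+\dots+m_i$. Let $\wt\CX_{\Bm,\uni}$ consist of the triples $(x,\Bv,F)$, where
$x\in\Git_{\uni}$, $F$ is an $x$-stable complete isotropic flag, and $v_i\in F_{p_i}$ for
$1\le i\le r-1$. Forgetting $F$ gives a map $\pi_1^{(\Bm)}$, whose image is called
$\CX_{\Bm,\uni}$. Let $\pi_1$ be this map for $(n,0,\dots,0)$, and let $\ol\pi_{\Bm,1}$ be
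the restriction of $\pi_1$ over $\CX_{\Bm,\uni}$. Let $\wt\CP(\Bm)$ be the set of
$r$-partitions $\Bla$ of $n$ with $|\la^{(i)}|=m_i$ for $i\le r-2$. Each such $\Bla$
defines a variety $X_\Bla$, an irreducible $W_{n,r}$-module $V(\Bla)$, and an irreducible
module $\rho_\Bla$ of $\Wm=S_{m_1}\times\dots\times S_{m_{r-2}}\times W_{m_{r-1},2}$.
The main theorem of [S1] (Theorem 8.7 there; see also the survey [S2]) asserts that
\begin{align*}
\tag{2}(\ol\pi_{\Bm,1})_!\Ql[\dim\CX_{\Bm,\uni}]
 &\simeq\bigoplus_{\Bla\in\wt\CP(\Bm)}V(\Bla)\otimes\IC(X_\Bla),\\
\tag{3}(\pi^{(\Bm)}_1)_!\Ql[\dim\CX_{\Bm,\uni}]
 &\simeq\bigoplus_{\Bla\in\wt\CP(\Bm)}\rho_\Bla\otimes\IC(X_\Bla).
\end{align*}
The bijection $V(\Bla)\leftrightarrow\IC(X_\Bla)$ is the Springer correspondence for
$W_{n,r}$. Our results are as follows.

\smallskip
(a) Formula (3) holds for all $\Bm$, and the sheaves $\IC(X_\Bla)$ are pairwise
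non-isomorphic as $\Bla$ runs over all $r$-partitions of $n$ (Theorem 3.2). So the
correspondence is indeed a bijection. The action of $\Wm$ that we use agrees with that of
[S1] (Proposition 3.4).

(b) \emph{Formula (2) is false as stated}, so this part of the theorem cannot be proved.
It holds if and only if $\Bm$ has a single non-zero entry (Proposition 4.2). The first
failure is at $\Bm=(1,1,0)$, where the left side has a one-dimensional stalk at a certain
point, while both modules $V(\Bla)$ have dimension $2$.

(c) Formula (2) becomes true for all $\Bm$, with its right side unchanged, if the direct
image is first formed over a generic set of semisimple $x$, then extended by intermediate
extension, and then restricted to unipotent $x$ (Theorem 4.5).
\smallskip

The proof of (a) has three steps. We factor $\pi_1^{(\Bm)}$ through a partial flag variety.
Along the first map the direct image comes from a Levi subgroup, so the left side of (3)
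is a sum $\bigoplus\rho_\Bla\otimes L_\Bla$, where $L_\Bla$ is the direct image of an
intersection cohomology complex with constant coefficients. Next, the Steinberg variety
shows that the endomorphism algebra of this sum has dimension $|\Wm|$, which forces each
$L_\Bla$ to be simple. Finally, the lowest cohomology group of $L_\Bla$ identifies it with
$\IC(X_\Bla)$. The only results of Springer theory that we quote are the correspondence
for $GL_n$ and the case $r=2$, both of which are also inputs of [S1]. No lemma of [S1] is
used.

Several ingredients are not ours. The factorization occurs in [S1, \S8] and goes back to
Borho and MacPherson [BM2]. The dimension count, for a single $\Bm$, occurs in
[S1, Lemma 6.21] and, in the enhanced case, in Li [Li]. Deducing irreducibility from the
size of an endomorphism algebra is the method of [BM1] and [Lu2]. What is different here
is that the count is applied after the Levi decomposition, and that Lemma 3.1 takes the
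place of a geometric study of $X_\Bla$. In this way we avoid the inductions over strata in
[S1, \S\S1--4], the analysis of $X_\Bla$ in [S1, \S\S5--6], the perfect sheaves and the
faithfulness argument of [S1, \S7], and the induction on $r$ in [S1, \S8].

The argument applies without change to the enhanced space $GL(V)\times V^{r-1}$. There the
analogue of (3) is due to [AH] and [FGT] for $r=2$, and to Li [Li] and Shoji
[S1, Theorem 8.13] in general. Numbered references to [S1] are to its arXiv version; we
have not compared it with the journal version.

\bigskip
\begin{center}{\bf Contents}\end{center}
\medskip

1. \ Reduction to a Levi subgroup

2. \ Steinberg variety

3. \ Springer correspondence for $\Wm$

4. \ Springer correspondence for $W_{n,r}$

\bigskip
\section{Reduction to a Levi subgroup}

\para
Fix $n\ge1$, $r\ge2$ and an algebraically closed field $\Bk$. Let $\CQ_{n,r}$ be the set
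of $\Bm\in\BZ_{\ge0}^r$ with sum $n$. Two cases are treated side by side.

\medskip
(I) {\bf The exotic case.} Here $\operatorname{char}\Bk\ne2$, $V$ has a symplectic basis
$e_1,\dots,e_n,f_1,\dots,f_n$, $H=Sp(V)$, and $\Fs$ is the space of self-adjoint operators
on $V$. Put $s=r-2$ and $\CQ=\{\Bm\in\CQ_{n,r}\mid m_r=0\}$.

\medskip
(II) {\bf The enhanced case.} Here $V$ has a basis $e_1,\dots,e_n$, $H=GL(V)$ and
$\Fs=\End(V)$. Put $s=r-1$ and $\CQ=\CQ_{n,r}$.

\medskip
In both cases $\Git$ is the set of invertible elements of $\Fs$. A subscript ``uni''
always means that the operator $x$ is required to be unipotent. Let $\CB=H/B$ be the
variety of flags $F=(F_1\subset\dots\subset F_n)$ with $\dim F_a=a$, isotropic in case (I),
and put $F_0=0$. The base point is the flag $M$ with $M_a=\langle e_1,\dots,e_a\rangle$.
Let $T\subset B$ be the diagonal torus, $W$ the Weyl group, and $\nu=\dim\CB$.

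\para
For $\Bm\in\CQ$, put $p_0=0$ and $p_i=m_1+\dots+m_i$. Note that $p_1,\dots,p_s$ determine
$\Bm$, and that $p_{r-1}=n$ in case (I). Define
\[
\wt\CX_\Bm=\{(x,\Bv,F)\in\Git\times V^{r-1}\times\CB\mid
 xF=F,\ v_i\in F_{p_i}\ (1\le i\le r-1)\}.
\]
The projection $\pi^{(\Bm)}:\wt\CX_\Bm\to\Git\times V^{r-1}$ is proper. Let $\CX_\Bm$ be its
image, and $\pi_1^{(\Bm)}$ its restriction to $\wt\CX_{\Bm,\uni}$. The varieties
$\wt\CX_\Bm$ and $\wt\CX_{\Bm,\uni}$ are smooth and irreducible (see 2.1). Call their
dimensions $d_\Bm$ and $d'_\Bm$, and put
\[
K_\Bm=\pi^{(\Bm)}_!\Ql[d_\Bm],\qquad K_{\Bm,1}=(\pi_1^{(\Bm)})_!\Ql[d'_\Bm].
\]
Let $\CP_{n,r}$ be the set of $r$-tuples $\Bla=(\la^{(1)},\dots,\la^{(r)})$ of partitions
of total size $n$. It is the disjoint union, over $\Bm\in\CQ$, of the sets
\[
\wt\CP(\Bm)=\{\Bla\in\CP_{n,r}\mid |\la^{(i)}|=m_i\ (1\le i\le s)\}.
\]

\para
Fix $\Bm\in\CQ$, and let $P\subset H$ be the stabilizer of $M_{p_1},\dots,M_{p_s}$. Put
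$V_i=M_{p_i}/M_{p_{i-1}}$ for $i\le s$. Put $V'=M_{p_s}^\perp/M_{p_s}$ in case (I), and
$V'=V/M_{p_s}$ in case (II). The Levi quotient $L$ of $P$ is the product of the $GL(V_i)$
with $Sp(V')$, respectively $GL(V')$. Its Weyl group $\Wm$ is the stabilizer of
$M_{p_1},\dots,M_{p_s}$ in $W$.

Let $E$ be the set of $(x,\Bv)\in\Git\times V^{r-1}$ such that $xM_{p_i}=M_{p_i}$ and
$v_i\in M_{p_i}$ for $i\le s$, and such that $v_{r-1}\in M_{p_s}^\perp$ in case (I). Put
\[
E_L=GL(V_1)\times\dots\times GL(V_s)\times E',
\]
where $E'=GL(V')^{\iota\theta}\times V'$ in case (I) and $E'=GL(V')$ in case (II). We have a
$P$-equivariant map
\[
q:E\to E_L,\qquad (x,\Bv)\mapsto(x|_{V_1},\dots,x|_{V_s},x|_{V'},\ol v_{r-1}),
\]
where $\ol v_{r-1}$ is the image of $v_{r-1}$ in $V'$, and is omitted in case (II). If
invertibility is dropped, $q$ is a surjective linear map. Moreover $x$ is invertible, or
unipotent, exactly when all of its components are; in case (I) this is because $x$ acts on
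$M_{p_{i-1}}^\perp/M_{p_i}^\perp$ by the transpose of $x|_{V_i}$. Hence $q$ is a trivial
bundle of affine spaces, and $q\iv(E_{L,\uni})=E_{\uni}$.

Put $\CG=H\times^PE$. Its points are pairs $(x,\Bv)$ together with a partial flag, and
$\pi^{(\Bm)}$ is the composite of the proper maps
\[
\begin{CD}
\wt\CX_\Bm @>\varphi>> \CG @>\zeta>> \Git\times V^{r-1},
\end{CD}
\]
where $\varphi$ retains only $F_{p_1},\dots,F_{p_s}$ and $\zeta$ forgets them.

For $\Bla\in\wt\CP(\Bm)$, let $\CO_\Bla\subset E_{L,\uni}$ be the following $L$-orbit. Its
component in $GL(V_i)$ has Jordan type $\la^{(i)}$. Its component in $E'$ is the exotic
orbit of type $(\la^{(r-1)},\la^{(r)})$, labelled as in [AH, Theorem 6.1], in case (I), and
has Jordan type $\la^{(r)}$ in case (II). Define irreducible varieties
\[
\CG_\Bla=H\times^Pq\iv(\ol\CO_\Bla),\qquad \ol X_\Bla=\zeta(\CG_\Bla),
\]
and let $X_\Bla$ be the smooth locus of the closed $H$-stable set $\ol X_\Bla$.

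\para
These are the supports that appear in [S1]. Indeed, the variety called $X_\Bla$ in
[S1, 6.4 and 6.16] is $H\cdot\CM_\Bla$, where $\CM_\Bla\subset q\iv(\CO_\Bla)$ is cut out by
two requirements. First, for $i\le s$, the image of $v_i$ generates $V_i$ under the
commutant of $x|_{V_i}$. Second, $(x,v_{r-1})$ in case (I), or $x$ in case (II), lies in
the $H$-orbit that is generic for $q\iv(\CO_\Bla)$; there is one because the number of
orbits is finite. Both are non-empty open conditions on the irreducible variety
$q\iv(\CO_\Bla)$. So the closure of $H\cdot\CM_\Bla$ is $\ol X_\Bla$, and only this closure
enters (2) and (3).

\para
We write $\IC(Y,\CL)$ for the perverse intersection cohomology complex on $\ol Y$ defined
by a local system $\CL$ on a smooth dense open subset of $Y$, and we omit $\CL$ when it is
constant. Complexes on closed subvarieties are extended by zero, and Tate twists are
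ignored. We shall use the following standard fact [BBD, 4.2.4--4.2.6].

\medskip\noindent
(1.5.1) \ Let $f$ be a smooth surjection with connected fibres of dimension $e$. Then a
complex $A$ is perverse if and only if $f^*A[e]$ is. The functor $f^*[e]$ is fully faithful
on perverse sheaves, and it takes $\IC(Y,\CL)$ to $\IC(f\iv Y,f^*\CL)$.

\medskip
For a partition $\alpha$, let $\rho_\alpha$ be the corresponding irreducible module of the
symmetric group, $\rho_{(n)}$ being trivial. Fix a primitive $r$-th root of unity
$\omega\in\Ql$, and let $\gamma_a\in W_{n,r}$ be the standard generator of the $a$-th copy
of $\BZ/r\BZ$. For $\Bla\in\CP_{n,r}$, extend
$\rho_{\la^{(1)}}\boxtimes\dots\boxtimes\rho_{\la^{(r)}}$ to $\prod_iW_{|\la^{(i)}|,r}$ by
letting the $\gamma_a$ of the $i$-th factor act as $\omega^{i-1}$, and let $V(\Bla)$ be the
module induced to $W_{n,r}$. These are the distinct irreducible $W_{n,r}$-modules. The
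irreducible $\Wm$-modules are
\[
\rho_\Bla=\rho_{\la^{(1)}}\boxtimes\dots\boxtimes\rho_{\la^{(s)}}\boxtimes\rho'
\qquad(\Bla\in\wt\CP(\Bm)),
\]
where $\rho'$ is the $W_{m_{r-1},2}$-module $V(\la^{(r-1)},\la^{(r)})$ in case (I), and
$\rho'=\rho_{\la^{(r)}}$ in case (II).

\para
An element $x\in\Git$ is called regular semisimple if it has $n$ distinct eigenvalues. Its
eigenspaces are then mutually orthogonal symplectic planes in case (I), and lines in
case (II). The two results that we quote are the following.

\medskip
(A) ([Lu1], [BM1].) Let $\pi$ be the surjection onto $GL_n$ from the variety of pairs
$(x,F)$ with $xF=F$. Then
\[
\pi_!\Ql[n^2]\simeq\bigoplus_{|\alpha|=n}\rho_\alpha\otimes A_\alpha,
\qquad A_\alpha|_{\uni}\simeq\IC(\CO_\alpha)[n].
\]
Here $A_\alpha=\IC(Y,\CL_\alpha)$, $Y$ is the regular semisimple set, and $\CL_\alpha$ is
attached to $\rho_\alpha$ by the $S_n$-covering of $Y$ that orders the eigenspaces.

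\medskip
(B) ([K1], [K2]; in this form [SS1, Theorems 4.2, 5.4, 7.1], with [SS2, Appendix].) In
case (I) with $r=2$, the map $\pi=\pi^{(n,0)}$ is onto $\Git\times V$, and
\[
\pi_!\Ql[2n^2+n]\simeq\bigoplus_{(\alpha,\beta)\in\CP_{n,2}}V(\alpha,\beta)\otimes A_{\alpha,\beta},
\qquad A_{\alpha,\beta}|_{\uni}\simeq\IC(\CO_{\alpha,\beta})[n].
\]
Here $A_{\alpha,\beta}=\IC(Y_k,\CL_{\alpha,\beta})$ with $k=|\alpha|$. The set $Y_k$ consists
of the $(x,v)$ such that $x$ is regular semisimple and $v$ has a non-zero component in
exactly $k$ eigenspaces. The local system is attached to $\rho_\alpha\boxtimes\rho_\beta$ by
the $(S_k\times S_{n-k})$-covering that orders these $k$ eigenspaces and, separately, the
others. (The paper [SS1] is written over $\ol{\mathbf F}_q$. As in [S1], we use it over any
$\Bk$ of characteristic $\ne2$, to which it extends by the arguments of [BBD, \S6].)

\medskip
Let $\pi^L:\wt E_L\to E_L$ be the product of these maps for the factors of $E_L$. External
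products give
\begin{equation*}\tag{1.6.1}
\pi^L_!\Ql[\dim\wt E_L]\simeq\bigoplus_{\Bla\in\wt\CP(\Bm)}\rho_\Bla\otimes A^L_\Bla,
\qquad A^L_\Bla|_{\uni}\simeq\IC(\CO_\Bla)[n],
\end{equation*}
where $A^L_\Bla=\IC(Y^L_\Bla,\CL^L_\Bla)$, and $Y^L_\Bla$, $\CL^L_\Bla$ are the products of
the sets and local systems just described. The coverings are $L$-equivariant, so
$\CL^L_\Bla$ induces a local system on $H\times^Pq\iv(Y^L_\Bla)\subset\CG$. Let $A_\Bla$ be
its intersection cohomology complex.

\begin{prop}
The map $\varphi$ is surjective, $\Wm$ acts on $\varphi_!\Ql$, and
\[
\varphi_!\Ql[d_\Bm]\simeq\bigoplus_{\Bla\in\wt\CP(\Bm)}\rho_\Bla\otimes A_\Bla,
\qquad A_\Bla|_{\CG_{\uni}}\simeq\IC(\CG_\Bla)[n].
\]
\end{prop}

\begin{proof}
Let $f:H\times E\to\CG$ be the quotient map, and let $g:H\times E\to E_L$ be
$(h,z)\mapsto q(z)$. Both are as in (1.5.1), say with fibres of dimensions $e_f$ and $e_g$.

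A flag $F$ with $F_{p_i}=M_{p_i}$ for $i\le s$ is the same thing as a flag $F^{(i)}$ in each
$V_i$ and a flag $F'$ in $V'$, the latter being isotropic in case (I). Take $(x,\Bv)\in E$.
Then $(x,\Bv,F)\in\wt\CX_\Bm$ if and only if these flags are $x$-stable and, in case (I),
$\ol v_{r-1}$ lies in the Lagrangian member of $F'$. So the pull-back of $\varphi$ by $f$ is
isomorphic to the pull-back of $\pi^L$ by $g$. Hence $\varphi$ is surjective, and base change
gives
\[
f^*\varphi_!\Ql[d_\Bm+e_f]\simeq g^*\pi^L_!\Ql[\dim\wt E_L+e_g].
\]
By (1.5.1) we also have $f^*A_\Bla[e_f]\simeq g^*A^L_\Bla[e_g]$ and
$f^*\IC(\CG_\Bla)[e_f]\simeq g^*\IC(\CO_\Bla)[e_g]$. Therefore, by (1.6.1), the action and the
two isomorphisms exist after applying $f^*[e_f]$. They descend to $\CG$ by (1.5.1).
\end{proof}

\section{Steinberg variety}

\para
The elements of $\Fs$ that stabilize $M$ form a space $\Ft\oplus\Fu$, where $\Ft$ is the zero
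weight space of $T$, of dimension $n$, and $\Fu$ consists of the nilpotent ones. In case (II)
the weights of $\Fu$ are the positive roots, and we put $\Fu^+=\Fu$. In case (I),
$\Ft\oplus\Fu$ consists of the matrices
$\left(\begin{smallmatrix}b&c\\0&{}^tb\end{smallmatrix}\right)$ with $b$ upper triangular and
$c$ alternating, and we put $\Fu^+=\Fu\oplus M_n$. Its weights are
$\varepsilon_a\pm\varepsilon_{a'}$ $(a<a')$ and $\varepsilon_a$. So in both cases $\Fu^+$ is a
sum of weight lines, one on the ray of each positive root, and
\begin{equation*}\tag{2.1.1}
\dim(\Fu^+\cap w\Fu^+)=\nu-\ell(w)\qquad(w\in W).
\end{equation*}
Replacing $x$ by $x-1$ identifies $\wt\CX_{\Bm,\uni}$ with the vector bundle
$H\times^B(\Fu^+\times\prod_{i\le s}M_{p_i})$. Likewise $\wt\CX_\Bm$ is open in the bundle
obtained by adding $\Ft$ to the fibre. Thus
\[
d'_\Bm=2\nu+p_1+\dots+p_s,\qquad d_\Bm=d'_\Bm+n .
\]

\begin{prop}
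Let $\Bm,\Bm'\in\CQ$. Then $\dim\CX_{\Bm,\uni}=d'_\Bm$, the complex $K_{\Bm,1}$ is a
semisimple perverse sheaf, and
\[
\dim\Hom(K_{\Bm,1},K_{\Bm',1})=
\begin{cases}|\Wm|&\text{if }\Bm=\Bm',\\0&\text{otherwise.}\end{cases}
\]
The same statements hold for $\CX_\Bm$, $d_\Bm$ and $K_\Bm$.
\end{prop}

\begin{proof}
Let $Z$ be the fibre product of $\wt\CX_{\Bm,\uni}$ and $\wt\CX_{\Bm',\uni}$ over
$\Git\times V^{r-1}$, and put $d=d'_\Bm+d'_{\Bm'}$. For $w\in W$, let $Z_w\subset Z$ be the
part lying over the $H$-orbit of $(M,wM)\in\CB\times\CB$. This orbit has dimension
$\nu+\ell(w)$, and $Z_w$ is a vector bundle over it with fibre
\[
(\Fu^+\cap w\Fu^+)\times\prod_{i\le s}(M_{p_i}\cap wM_{p'_i}).
\]
So $Z_w$ is irreducible, and (2.1.1) gives
\[
\dim Z_w=2\nu+\sum_{i\le s}\dim(M_{p_i}\cap wM_{p'_i})
\le2\nu+\sum_{i\le s}\frac{p_i+p_i'}2=\frac d2 .
\]
Equality means that $M_{p_i}=wM_{p'_i}$ for all $i\le s$, that is, $\Bm=\Bm'$ and $w\in\Wm$.

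For $\Bm=\Bm'$ we get $\dim Z=d'_\Bm$, which says that $\pi_1^{(\Bm)}$ is semismall. Hence it
is generically finite onto its image, and $K_{\Bm,1}$ is perverse. It is semisimple by the
decomposition theorem [BBD, 6.2.5]. Since $K_{\Bm',1}$ is self-dual, Verdier duality and the
K\"unneth formula give (cf.\ [CG, 8.6])
\[
\Hom(K_{\Bm,1},K_{\Bm',1})^*\simeq
\BH^0_c(\Git\times V^{r-1},K_{\Bm,1}\otimes K_{\Bm',1})\simeq H^d_c(Z,\Ql).
\]
As $\dim Z\le d/2$, the dimension of the last space is the number of irreducible components
of $Z$ of dimension $d/2$. We have just counted these.

Without the unipotence condition, $Z_w$ is replaced by a dense open subset of the bundle
whose fibre has the extra summand $\Ft$. Both $\dim Z_w$ and $d/2$ increase by $n$, and the
rest is unchanged.
\end{proof}

\section{Springer correspondence for $\Wm$}

The next lemma identifies a simple direct image without any study of the fibres.

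\begin{lem}
Let $f$ be a proper map from an irreducible variety $Z$, and put $A=f_!\IC(Z)$. Then
$A\ne0$. If $A$ is a simple perverse sheaf, then $\dim f(Z)=\dim Z$ and
$A\simeq\IC(f(Z))$.
\end{lem}

\begin{proof}
Let $\CL$ be a local system on a smooth irreducible variety $Y$ of dimension $y$. The complex
$\IC(Y,\CL)$ has no cohomology sheaves below degree $-y$, and in that degree it has the
ordinary direct image of $\CL$. Hence
\begin{equation*}\tag{3.1.1}
\BH^i(\IC(Y,\CL))=0\quad(i<-y),\qquad \BH^{-y}(\IC(Y,\CL))=\Gamma(Y,\CL).
\end{equation*}
Put $e=\dim Z$. As $f$ is proper, $\BH^{-e}(A)=\BH^{-e}(\IC(Z))=\Ql$, so $A\neq0$. Suppose
that $A=\IC(Y,\CL)$ with $Y\subset f(Z)$ and $\CL$ irreducible. By (3.1.1) we have
$y\ge e\ge\dim f(Z)\ge y$. So $Y$ is dense in $f(Z)$, and $\Gamma(Y,\CL)=\BH^{-e}(A)\ne0$. An
irreducible local system with a non-zero global section is constant.
\end{proof}

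\begin{thm}
In both the exotic and the enhanced case, the following hold.
\begin{enumerate}
\item For $\Bm\in\CQ$, the complex $(\pi_1^{(\Bm)})_!\Ql[\dim\CX_{\Bm,\uni}]$ is a semisimple
perverse sheaf with an action of $\Wm$, and it is isomorphic to
\[
\bigoplus_{\Bla\in\wt\CP(\Bm)}\rho_\Bla\otimes\IC(X_\Bla).
\]
Moreover $\dim X_\Bla=\dim\CG_\Bla$.
\item The $H$-equivariant simple perverse sheaves $\IC(X_\Bla)$, $\Bla\in\CP_{n,r}$, are
pairwise non-isomorphic. Thus $V(\Bla)\mapsto\IC(X_\Bla)$ is a bijection from the set of
irreducible representations of $W_{n,r}$ onto the set of simple summands of the
$K_{\Bm,1}$, $\Bm\in\CQ$.
\end{enumerate}
\end{thm}

\begin{proof}
Restrict Proposition 1.7 to $\CG_{\uni}$ and apply $\zeta_!$. We obtain an action of $\Wm$ on
$K_{\Bm,1}$, and a decomposition
\[
K_{\Bm,1}\simeq\bigoplus_{\Bla\in\wt\CP(\Bm)}\rho_\Bla\otimes L_\Bla,
\qquad L_\Bla=\zeta_!\IC(\CG_\Bla).
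\]
Each $L_\Bla$ is a semisimple perverse sheaf by Proposition 2.2, and is non-zero by
Lemma 3.1. Again by Proposition 2.2,
\begin{equation*}\tag{3.2.1}
|\Wm|=\sum_{\Bla,\Bmu}\dim\rho_\Bla\,\dim\rho_\Bmu\,\dim\Hom(L_\Bla,L_\Bmu)
\ge\sum_\Bla(\dim\rho_\Bla)^2=|\Wm|.
\end{equation*}
Hence $\dim\Hom(L_\Bla,L_\Bmu)=\delta_{\Bla,\Bmu}$, so the $L_\Bla$ are simple and pairwise
non-isomorphic. Now Lemma 3.1 gives $L_\Bla\simeq\IC(X_\Bla)$ and
$\dim X_\Bla=\dim\CG_\Bla$. This proves (i). For $\Bm\ne\Bm'$, the sheaves $K_{\Bm,1}$ and
$K_{\Bm',1}$ have no common summand by Proposition 2.2, and (ii) follows.
\end{proof}

\para
Formula (3) is now proved. In [S1] the action of $\Wm$ is defined by means of local systems
over the regular semisimple set. We next recover that description, which is also needed in
Section 4.

Let $z=(x,\Bv)\in\CX_\Bm$ with $x$ regular semisimple. Define the \emph{level} of an
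eigenspace $U$ of $x$ to be the least $i$ such that $v_i$ has a non-zero component in $U$,
and to be $r$ if there is no such $i$. Let $N_i(z)$ be the smallest $x$-stable subspace that
contains $v_1,\dots,v_i$. If $(z,F)\in\wt\CX_\Bm$, then $F_n$ meets each eigenspace $U$ in a
line $\ell_U$, and
\[
N_i(z)=\bigoplus_{\operatorname{level}(U)\le i}\ell_U\ \subset\ F_{p_i}.
\]
Consequently the set
\[
\CY^*_\Bm=\{z\in\CX_\Bm\mid x\text{ is regular semisimple},\ \dim N_i(z)=p_i\ (i\le s)\}
\]
is open in $\CX_\Bm$. For $\Bla\in\wt\CP(\Bm)$, let $Y_\Bla$ be the set of $z\in\CY^*_\Bm$ that
have exactly $|\la^{(i)}|$ eigenspaces of level $i$ for each $i$. It is not empty: take $x$
diagonal, and let $v_1,\dots,v_{r-1}$ be sums of disjoint consecutive blocks of the $e_a$.
Ordering the eigenspaces of each level gives a covering of $Y_\Bla$ with group
$\prod_iS_{|\la^{(i)}|}$. Let $\CL_\Bla$ be the local system attached by it to
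$\rho_{\la^{(1)}}\boxtimes\dots\boxtimes\rho_{\la^{(r)}}$.

\begin{prop}
For $\Bm\in\CQ$ we have, compatibly with the action of $\Wm$ in Theorem 3.2,
\[
K_\Bm\simeq\bigoplus_{\Bla\in\wt\CP(\Bm)}\rho_\Bla\otimes\IC(Y_\Bla,\CL_\Bla),
\qquad \IC(Y_\Bla,\CL_\Bla)|_{\uni}\simeq\IC(X_\Bla)[n].
\]
\end{prop}

\begin{proof}
By Proposition 1.7, $K_\Bm\simeq\bigoplus\rho_\Bla\otimes\zeta_!A_\Bla$, and
$(\zeta_!A_\Bla)|_{\uni}\simeq L_\Bla[n]\ne0$. So the count (3.2.1), applied to $K_\Bm$, shows
that $\zeta_!A_\Bla$ is a simple perverse sheaf. It remains to identify it on $\CY^*_\Bm$.

A point of $\CG$ above $z\in\CY^*_\Bm$ must have the partial flag $(N_i(z))_{i\le s}$, by
dimension. The $N_i$ are vector bundles on $\CY_\Bm^*$, so $\zeta$ is an isomorphism over this
set. For $i\le s$, the eigenspaces of $x$ on $N_i/N_{i-1}$ (with $N_0=0$) correspond to the $U$
of level $i$. The eigenspaces on $N_s^\perp/N_s$ in case (I), or on $V/N_s$ in case (II),
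correspond to the $U$ of level $>s$. In case (I), $\ol v_{r-1}$ has a non-zero component
exactly in those of level $r-1$. Thus $\zeta\iv(Y_\Bla)$ is the part of
$H\times^Pq\iv(Y^L_\Bla)$ above $\CY_\Bm^*$, and the two coverings agree. Hence
$\zeta_!A_\Bla$ and $\IC(Y_\Bla,\CL_\Bla)$ have the same non-zero restriction to $\CY^*_\Bm$.
Both are simple perverse sheaves on $\CX_\Bm$, so they are isomorphic.
\end{proof}

\rem
The pairs $(Y_\Bla,\CL_\Bla)$ are the strata and local systems of [S1, 1.3, 1.5 and 4.1]. So
Proposition 3.4 gives Theorems 3.2 and 4.5 of [S1] for constant coefficients, and shows that
our $\Wm$-action is isomorphic to the one used there. Together with Theorem 3.2 it gives
Theorems 7.12, 8.7 (i), (ii) and 8.13 of [S1].

\section{Springer correspondence for $W_{n,r}$}

\para
This section concerns the exotic case. For $\Bm\in\CQ$ put
\[
S_\Bm=S_{m_1}\times\dots\times S_{m_{r-1}},\qquad
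\Gamma_\Bm=S_\Bm\ltimes(\BZ/r\BZ)^n .
\]
The index of $\Gamma_\Bm$ in $W_{n,r}$ is $c_\Bm=n!/(m_1!\cdots m_{r-1}!)$. For $a>p_{r-2}$,
let $\sigma_a\in\Wm$ be the $a$-th sign change. Define an algebra homomorphism
$\kappa:\Ql[\Gamma_\Bm]\to\Ql[\Wm]$ to be the identity on $S_\Bm$, and put
\[
\kappa(\gamma_a)=
\begin{cases}
\omega^{i-1}&\text{if }p_{i-1}<a\le p_i,\ i\le r-2,\\[1mm]
\omega^{r-2}\,\dfrac{1+\sigma_a}2+\omega^{r-1}\,\dfrac{1-\sigma_a}2&\text{if }a>p_{r-2}.
\end{cases}
\]
This is well defined, since these elements commute, have $r$-th power $1$, and are permuted
by $S_\Bm$ in the same way as the $\gamma_a$. The definitions in 1.5 and transitivity of
induction give
\begin{equation*}\tag{4.1.1}
V(\Bla)\simeq\Ind_{\Gamma_\Bm}^{W_{n,r}}\kappa^*\rho_\Bla,\qquad
\dim V(\Bla)=c_\Bm\dim\rho_\Bla\qquad(\Bla\in\wt\CP(\Bm)).
\end{equation*}
Let $\pi$ denote $\pi^{(n,0,\dots,0)}$, and let $\ol\pi_\Bm$ and $\ol\pi_{\Bm,1}$ be its
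restrictions over $\CX_\Bm$ and $\CX_{\Bm,\uni}$. Their fibre at $(x,\Bv)$ consists of the
$x$-stable flags $F$ such that $F_n$ contains every $v_i$.

\begin{prop}
Formula {\rm(2)} holds if and only if $\Bm$ has exactly one non-zero entry. For any other
$\Bm$ it fails even if the group action is ignored, and whatever varieties are taken as
the $X_\Bla$.
\end{prop}

\begin{proof}
Suppose that $m_j=n$. Then $v_1=\dots=v_{j-1}=0$ on $\CX_\Bm$, and $p_i=n$ for $i\ge j$. So
$\ol\pi_{\Bm,1}=\pi_1^{(\Bm)}$. Also $\Gamma_\Bm=W_{n,r}$, and (2) follows from Theorem 3.2
and (4.1.1).

For arbitrary $\Bm$, let $x=\left(\begin{smallmatrix}b&0\\0&{}^tb\end{smallmatrix}\right)$,
where $be_a=e_a+e_{a-1}$ and $e_0=0$. Let $v_i=e_{p_i}$. Then $z=(x,\Bv)$ lies in
$\CX_{\Bm,\uni}$, and $v_{r-1}=e_n$. An $x$-stable Lagrangian that contains $e_n$ must be
$M_n$, and $M$ is the only $x$-stable complete flag in $M_n$. So $\ol\pi_{\Bm,1}\iv(z)$ is a
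single point, and the stalk at $z$ of the left side of (2) has total dimension $1$. By
(4.1.1), every stalk of the right side has total dimension divisible by $c_\Bm$. Hence (2)
forces $c_\Bm=1$, which means that only one $m_i$ is non-zero.
\end{proof}

\rem
(i) The left side of (2) need not even be perverse. Take $\Bm=(1,1,0)$, so that $d'_\Bm=9$.
Consider the $(x,v_1,v_2)$ such that $v_1,v_2$ form a basis of a Lagrangian on which $x$ is
the identity. They form a subvariety of $\CX_{\Bm,\uni}$ of dimension $7+1=8$, over which the
fibres of $\ol\pi_{\Bm,1}$ are projective lines. So the cohomology sheaf in degree $-7$ has
support of dimension greater than $7$.

(ii) One step of [S1] that fails is Lemma 2.4. It asserts that, over a certain open subset of
$\CX_\Bm$, the source of $\ol\pi_\Bm$ is a disjoint union of $c_\Bm$ irreducible components,
each of which dominates the base. That subset contains the point $z$ above, whose fibre is a
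single point. The components are disjoint for generic $x$, but they meet when eigenvalues
coincide. The same example contradicts Theorem 2.2, Corollary 7.14 and Theorem 8.7 (iii) of
[S1] when $c_\Bm>1$.

\para
To correct (2), we keep the direct image only where the components are disjoint. Let
$j:\CY^*_\Bm\to\CX_\Bm$ be the open immersion of 3.3, and put
\[
K^*_\Bm=j^*(\ol\pi_\Bm)_!\Ql[d_\Bm].
\]

\begin{thm}
Let $\Bm\in\CQ$. The complex $K^*_\Bm$ is perverse. Its intermediate extension
$\wh K_\Bm=j_{!*}K^*_\Bm$ is a semisimple perverse sheaf with an action of $W_{n,r}$, and
\begin{align*}
\wh K_\Bm&\simeq\bigoplus_{\Bla\in\wt\CP(\Bm)}V(\Bla)\otimes\IC(Y_\Bla,\CL_\Bla),\\
\tag{$2'$}\wh K_\Bm|_{\CX_{\Bm,\uni}}[-n]&\simeq\bigoplus_{\Bla\in\wt\CP(\Bm)}V(\Bla)\otimes\IC(X_\Bla).
\end{align*}
Each irreducible $W_{n,r}$-module occurs in $(2')$ for exactly one $\Bm$, and the action
induces an isomorphism
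\[
\Ql[W_{n,r}]\simeq\End\Bigl(\bigoplus_{\Bm\in\CQ}\wh K_\Bm|_{\CX_{\Bm,\uni}}[-n]\Bigr).
\]
\end{thm}

\begin{proof}
Over $z=(x,\Bv)\in\CY^*_\Bm$, an $x$-stable flag $F$ amounts to an ordering $U_1,\dots,U_n$ of
the eigenspaces and a choice of lines $\ell_a\subset U_a$, with $F_a=\ell_1+\dots+\ell_a$. The
condition that all $v_i$ lie in $F_n$ does not involve the ordering. So $S_n$ acts on
$\pi\iv(\CY^*_\Bm)$ by reordering.

For $i\le r-2$, the condition that $U_a$ has level $\le i$ is open on $\pi\iv(\CY^*_\Bm)$. It
is also closed, being equivalent to $\ell_a\subset N_i(z)$. Hence the sets
$I_i=\{a\mid U_a\text{ has level }i\}$, $i\le r-2$, are locally constant. The locus where
$I_i=\{p_{i-1}+1,\dots,p_i\}$ for all these $i$ is $(\pi^{(\Bm)})\iv(\CY^*_\Bm)$. It follows
that $\pi\iv(\CY^*_\Bm)$ is the disjoint union of the translates of this open and closed set,
indexed by $S_n/S_\Bm=W_{n,r}/\Gamma_\Bm$. Choosing coset representatives, we obtain
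\[
K^*_\Bm\simeq\Ind_{\Gamma_\Bm}^{W_{n,r}}j^*K_\Bm,
\]
where $\Gamma_\Bm$ acts on $K_\Bm$ through $\kappa$. This shows that $K_\Bm^*$ is perverse, and
it defines the action of $W_{n,r}$.

By Proposition 3.4, every simple summand of $K_\Bm$ has non-zero restriction to $\CY^*_\Bm$.
So $j_{!*}j^*K_\Bm\simeq K_\Bm$, and $\wh K_\Bm\simeq\Ind_{\Gamma_\Bm}^{W_{n,r}}K_\Bm$. The two
decompositions now follow from Proposition 3.4 and (4.1.1). Finally, $\CP_{n,r}$ is the
disjoint union of the $\wt\CP(\Bm)$, and by Theorem 3.2 (ii) the endomorphism algebra in
question is $\prod_{\Bla\in\CP_{n,r}}\End V(\Bla)\simeq\Ql[W_{n,r}]$.
\end{proof}

\rem
The first decomposition shows that $\wh K_\Bm$, with its action, is the complex called
$K_{\Bm,T,\Ql}$ in [S1, (2.1.1)]. So that complex has the restriction to the unipotent variety
that [S1] predicts, and what fails is only its identification with
$(\ol\pi_\Bm)_!\Ql[d_\Bm]$. When $c_\Bm=1$, in particular for $r=2$, the two complexes agree
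and $(2')$ is (2).

\end{document}
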